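\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\Left}{\mathsf{l}}
\newcommand{\Right}{\mathsf{r}}
\newcommand{\Ext}{\mathsf{ext}}
\newcommand{\Col}{\mathsf{col}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Absorb}{\textnormal{\textsc{Absorb}}}

\title{Faster Distance-Sensitive and Unrooted\\ (Unweighted) Tree Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao [FOCS 2021] computed the unweighted \emph{tree edit distance} of two trees with $n\ge m$ nodes in $O(nm^{1.9546})$ time. The best bound today is $n^{1+o(1)}m^{(1+\omega)/2}$ [Nogler et al., STOC 2025]. When the distance is $k$, the best bounds are $O(nk^2\log n)$ [Akmal and Jin, ICALP 2021] and $O(n+k^6\log k)$ [Kociumaka and Shahali, 2025].

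We give a deterministic algorithm running in $O(n\cdot\min(m,k+1)^{(1+\omega)/2+\eps})$ time for any constant $\eps>0$. With $\omega\le 9/4$ this is $O(nk^{1.626})$, which is polynomially faster than all earlier bounds for $n^{0.23}\le k\le n^{1-\Omega(1)}$. For $k=\Theta(n)$ we match the known exponent and do not beat it. For \emph{unrooted} trees we do improve the worst case, from $O(n^{2.929})$ to $O(n^{2.626})$.

Both results follow from a short recursion that reduces a local form of the problem to monotone min-plus products.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Tree edit distance is the standard way to compare hierarchical data such as RNA secondary structures and XML documents. Given two rooted ordered trees with labeled nodes, it counts the fewest node deletions, insertions and relabelings that turn one into the other. Throughout, $n\ge m\ge1$ are the sizes of the inputs and $\omega$ is the exponent of matrix multiplication.

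\paragraph{Previous results.} Table~\ref{table:ted} lists the main bounds. Classical dynamic programming ends at $O(n^3)$ time \cite{DMRW}. Mao \cite{Mao21} went below this by reducing the problem to structured max-plus products. Nogler, Polak, Saha, Vassilevska Williams, Xu and Ye \cite{NPS25} made the reduction tight, and their algorithm is now deterministic thanks to \cite{JPSX26}.

A second line of work measures time in terms of the distance $k$, which is often much smaller than $n$. Here the fastest algorithm for $k\ge n^{1/4}$ that exploits small distance is still that of Akmal and Jin \cite{AJ21}; see \cite{HKNS26} for a recent account. At $k=n$ it takes cubic time, so it gains nothing from the progress above. Mao asked whether the two lines can be joined to give $\tilde O(nk^{2-\eps})$ time.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Runtime & Authors & Year\\
\hline
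$O(n^6)$ & Tai \cite{Tai79} & 1979\\
$O(n^4)$ & Zhang and Shasha \cite{ZS89} & 1989\\
$O(n^3\log n)$ & Klein \cite{Klein98} & 1998\\
$O(n^3)$ & Demaine, Mozes, Rossman, and Weimann \cite{DMRW} & 2007\\
$O(nm^{1.9546})$ & Mao \cite{Mao21} & 2021\\
$O(nm^{1.9148})$ & D\"urr \cite{Durr23} & 2023\\
$n^{1+o(1)}m^{(1+\omega)/2}$ & Nogler et al.\ \cite{NPS25} & 2025\\
\hline
$O(nk^3)$ & Touzet \cite{Touzet05} & 2005\\
$O(nk^2\log n)$ & Akmal and Jin \cite{AJ21} & 2021\\
$O(n+k^6\log k)$ & Kociumaka and Shahali \cite{KS25} & 2025\\
\hline
$O(n\min(m,k)^{(1+\omega)/2+\eps})$ & \textbf{This paper} & \\
\hline
\end{tabular}
\caption{Algorithms for rooted trees at distance $k\ge1$}\label{table:ted}
\end{table}

\subsection{Main result}

We answer Mao's question affirmatively.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$, a deterministic algorithm computes the unweighted tree edit distance $k$ of two forests of sizes $n\ge m$ in time
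\[
O\bigl(n\,d^{(1+\omega)/2+\eps}\bigr),\qquad\text{where } d=\min(m,k+1).
\]
The algorithm needs no advance bound on $k$.
\end{theorem}

With $\omega\le9/4$ \cite{OpenAI26,Pass26} the time is $O(nd^{1.626})$. With the older bound $\omega<2.371339$ \cite{ADV25} it is $O(nd^{1.686})$. For $\omega=9/4$ and $k=\sqrt n$, for example, the time drops from $O(n^2\log n)$ to $O(n^{1.813})$. In general we are polynomially faster than every earlier bound in Table~\ref{table:ted} when $n^{2/(11-\omega)+\delta}\le k\le n^{1-\delta}$ for a constant $\delta>0$.

Theorem~\ref{thm:main} does \emph{not} lower the worst-case exponent for rooted trees. When $k=\Theta(n)$ it recovers the exponent $(3+\omega)/2$ of \cite{NPS25}. The worst case does improve for the unrooted problem, in which the two trees may be rooted in any way.

\begin{theorem}\label{thm:unrooted}
For every constant $\eps>0$, a deterministic algorithm computes the unweighted edit distance $k$ of two unrooted ordered trees with $n\ge m$ edges in time
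\[
O\bigl(nm\,d^{(\omega-1)/2+\eps}\bigr),\qquad\text{where } d=\min(m,k+1).
\]
In particular, the time is always $O(n^{(3+\omega)/2+\eps})$.
\end{theorem}

The best earlier bound we know of is due to Pi\'oro \cite{Pioro23}, with exponent $1+\frac{5\omega+9}{2\omega+6}$. For $\omega=9/4$, Theorem~\ref{thm:unrooted} replaces $O(n^{2.929})$ by $O(n^{2.626})$.

\subsection{Related research}

Weighted tree edit distance is equivalent to APSP \cite{BGMW20,NPS25}, for which a truly subcubic algorithm was found recently \cite{AV26}. The unrooted problem was introduced by Klein \cite{Klein98} and solved in cubic time by Dudek and Gawrychowski \cite{DG18}. For approximation and dynamic algorithms, see \cite{BGHS19,HKNS26}.

\subsection{Technique overview}

\paragraph{Tables on the borders of cells.} A solution is a monotone path through a grid, with one opening and one closing diagonal step for each pair of matched nodes. We cut both forests into \emph{pieces}, each occupying a constant number of intervals of the traversal sequence. A piece $C$ of the first forest and a piece $D$ of the second determine a constant number of rectangular \emph{cells}. If the pieces have size $s$, the borders of these cells contain $O(s)$ points. All that we need to know about the rest of the instance fits in a table indexed by pairs of border points.

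\paragraph{Absorbing a pair of pieces.} Our main subroutine updates this table so that nodes of $C$ may also be matched to nodes of $D$. It splits each piece into $O(b)$ smaller ones, for a large constant $b$, and handles the $O(b^2)$ pairs of smaller pieces recursively, from the bottom up. In this order, no match handled earlier can enclose a new match. Hence a recursive result $T'$ can be merged into the current table $T$ by the single update $T\gets\max(T,\,T\star T'\star T)$, where $\star$ is the max-plus product. This resembles a round of the Floyd--Warshall algorithm. The products dominate the cost, because their exponent exceeds $2$.

\paragraph{One-sided invariants.} We never determine exactly what a table contains. We only show that no entry is too large, and that the entries along one fixed optimal path are large enough. Both properties survive redundant work and the removal of regions that the path avoids. Restricting to a band then gives Theorem~\ref{thm:main}, and visiting the pieces in two orders gives Theorem~\ref{thm:unrooted}.

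\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and states the one algorithm that we use as a black box. Section~\ref{sec:review} reviews the closest work and records what we take from it. Section~\ref{sec:algorithm} proves both theorems, and Section~\ref{sec:future} discusses extensions and open problems.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM with $O(\log n)$-bit words.

\subsection{Tree edit distance related definitions}

Let $F$ and $G$ be ordered labeled forests with $n$ and $m$ nodes. The \emph{bi-order sequence} of a forest lists each node twice, once when a left-to-right depth-first traversal enters it and once when the traversal leaves it. We call the entries \emph{symbols}. The \emph{cuts} of $F$ are the numbers $0,\dots,2n$, where cut $x$ has $x$ symbols to its left. The \emph{range} $[x,y]$ consists of the symbols between cuts $x$ and $y$. Two ranges are disjoint if they share no symbol.

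For a node $u$, let $\Left(u)$ be the cut just before its first symbol and $\Right(u)$ the cut just after its second. Nodes never interleave: the ranges $[\Left(u),\Right(u)]$ of two nodes are nested if one is an ancestor of the other, and disjoint otherwise.

A \emph{point} is a pair $p=(p_1,p_2)$ of a cut of $F$ and a cut of $G$. Points are compared coordinatewise, and $\one=(1,1)$. For a \emph{pair} $a=(u,v)\in F\times G$, put
\[
\Left(a)=(\Left(u),\Left(v)),\qquad \Right(a)=(\Right(u),\Right(v)).
\]
The weight $\eta(a)$ is $2$ if the labels of $u$ and $v$ agree, and $1$ otherwise. We say that
\begin{itemize}
\item $a$ \emph{lies in} $[p,q]$ if $p\le\Left(a)$ and $\Right(a)\le q$;
\item $a$ \emph{precedes} $a'$ if $\Right(a)\le\Left(a')$;
\item $a$ \emph{encloses} $a'$ if $a'$ lies in $[\Left(a)+\one,\Right(a)-\one]$.
\end{itemize}

\begin{definition}[Mapping and similarity]
A \emph{mapping} is a set of pairs such that, of any two of them, one precedes or encloses the other. For $p\le q$, the \emph{similarity} $\Phi(p,q)$ is the largest total weight of a mapping whose pairs lie in $[p,q]$. For $p\not\le q$ we set $\Phi(p,q)=-\infty$.
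\end{definition}

The classical characterization of edit distance by mappings \cite{Tai79,ZS89}, in the form used in \cite{Mao21}, states that
\[
\ed(F,G)=n+m-\Phi\bigl((0,0),(2n,2m)\bigr).
\]

\begin{lemma}\label{lem:phi}
The following hold.
\begin{enumerate}
\item[(a)] $\Phi(p,z)+\Phi(z,q)\le\Phi(p,q)$ for all points, and $\Phi(p,q)\ge0$ for $p\le q$.
\item[(b)] $\eta(a)+\Phi(\Left(a)+\one,\Right(a)-\one)\le\Phi(\Left(a),\Right(a))$ for every pair $a$.
\item[(c)] If $p\le q\le q'$, then $\Phi(p,q)\le\Phi(p,q')\le\Phi(p,q)+2\|q'-q\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the union of two mappings, or the empty mapping. For (b), add $a$ to a mapping that it encloses. The first inequality in (c) is immediate. For the second, note that the points $\Right(a)$ of distinct pairs in a mapping differ in both coordinates. So lowering one coordinate of $q'$ by one excludes at most one pair, of weight at most $2$.
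\end{proof}

\paragraph{The trace of a mapping.} The \emph{opening step} of a pair $a$ goes from $\Left(a)$ to $\Left(a)+\one$. Its \emph{closing step} goes from $\Right(a)-\one$ to $\Right(a)$. The steps of a mapping $M$ can be ordered so that each ends at a point at most the start of the next. Joining them by horizontal and vertical unit steps gives a monotone path $\Pi$ from $(0,0)$ to $(2n,2m)$, which we call a \emph{trace} of $M$. We use two facts about it.
\begin{enumerate}
\item[(T1)] Let $p,q\in\Pi$ and $a=(u,v)\in M$. If both symbols of $u$ are in $[p_1,q_1]$, then $a$ lies in $[p,q]$. Indeed, $\Left(a)$ is the last point of $\Pi$ with first coordinate $\Left(u)$, and $\Right(a)$ is the first with first coordinate $\Right(u)$.
\item[(T2)] If $M$ has weight at least $n+m-k$, then $|p_1-p_2|\le2k$ for all $p\in\Pi$. Indeed, at most $k$ nodes are unmatched, so $\Pi$ has at most $2k$ non-diagonal steps.
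\end{enumerate}

\subsection{Matrix-related definitions and results}

A \emph{table} is a matrix over $\mathbb Z\cup\{-\infty\}$ whose rows and columns are indexed by points. The max-plus product is $(A\star B)(p,q)=\max_z\bigl(A(p,z)+B(z,q)\bigr)$. The maximum of two tables is taken entrywise.

\begin{definition}[Sound table]
A table $T$ is \emph{sound} if $T(p,q)\le\Phi(p,q)$ for all its entries.
\end{definition}

Maxima and max-plus products of sound tables are sound, by Lemma~\ref{lem:phi}(a). So is the table $Z$, on any index sets, with $Z(p,q)=0$ for $p\le q$ and $Z(p,q)=-\infty$ otherwise.

\begin{theorem}[Theorem 1.1 of \cite{JPSX26}, derandomizing \cite{CDXZ22}]\label{thm:monotone}
Let $A$ and $B$ be $N\times N$ integer matrices such that every row of $B$ is non-decreasing with entries in $\{1,\dots,N\}$. Their min-plus product can be computed deterministically in $N^{(3+\omega)/2+o(1)}$ time.
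\end{theorem}

From now on we fix $\beta=(3+\omega)/2+\eps$. Hidden constants may depend on $\eps$.

\section{Review of previous algorithms}\label{sec:review}

\paragraph{Pruning to a band.} Touzet \cite{Touzet05} and Akmal and Jin \cite{AJ21} discard the states of a classical dynamic program that are too far from the diagonal. We prune in the same way, through (T2), and we find $k$ by doubling, as Ukkonen \cite{Ukkonen85} does for strings. Their algorithms advance one node at a time and may spend $k^2$ time on each. We advance about $k$ nodes at a time and spend $O(k^\beta)$.

\paragraph{Mao's algorithm.} We take from \cite{Mao21} the use of similarity matrices indexed by cuts, the bounded-difference property behind Lemma~\ref{lem:phi}(c), and the plan of alternating concatenations with transitions along a path. There, a transition adding $\Delta$ nodes has a term $\tilde O(m\Delta^3)$ in its cost, which keeps $\Delta$ below $\sqrt m$.

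\paragraph{The algorithm of Nogler et al.\ and its relation to ours.} The grid view, border-to-border tables, and a recursion that divides both trees come from \cite{NPS25}, which is the closest earlier work. That algorithm is organized around the similarities of all pairs of subtrees, and there are $nm$ of these even when $k$ is small. What we add is a self-contained local subroutine (Theorem~\ref{thm:absorb}). It accepts an arbitrary sound table in place of the surrounding instance, and it treats all positions of a node within a piece alike.

Decompositions of a forest into parts occupying one or two intervals are standard \cite{BGHS19,Mao21,DGH23,HKNS26}; we prove the version we need. Describing all rootings by the cyclic shifts of an Euler tour is due to Klein \cite{Klein98}.

\section{Our algorithm}\label{sec:algorithm}

Section~\ref{sec:pieces} defines pieces. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two subroutines, which are constructed in Sections~\ref{sec:absorb} and~\ref{sec:mul}. Section~\ref{sec:unrooted} treats unrooted trees.

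\subsection{A decomposition into pieces}\label{sec:pieces}

\begin{definition}[Piece]
A \emph{piece} is a set $C$ of nodes of a forest together with at most four disjoint nonempty ranges, its \emph{support}, that contain both symbols of every node of $C$. Its \emph{size} is the number of symbols in the support. Its \emph{hull} is the smallest range containing the support. The \emph{hole} of a piece with two ranges is the range between them, and the hole of a piece with one range is empty.
\end{definition}

The support may also contain symbols of nodes outside $C$.

\begin{lemma}\label{lem:split}
Given a piece $C$ of size $s$ and an integer $\lambda\ge1$, we can split $C$ in $O(s)$ time into at most $7(s/\lambda+4)$ pieces with the following properties.
\begin{enumerate}
\item[(i)] Their node sets partition $C$, and their ranges subdivide the ranges of $C$.
\item[(ii)] Each has at most two ranges, each of length at most $\lambda$.
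\item[(iii)] For any two of them, either the hulls are disjoint or one hull lies in the hole of the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Subdivide the ranges of $C$ into $B\le s/\lambda+4$ blocks of at most $\lambda$ symbols. A node of $C$ is \emph{short} if both its symbols are in one block, and \emph{long} otherwise. The long nodes joining the same two blocks form a \emph{bundle}. Since nodes do not interleave, the bundles are the edges of a simple outerplanar graph on the blocks. So there are fewer than $2B$ bundles.

The nodes of a bundle all span the end of its first block, so they form a chain of ancestors. Let $o$ be the outermost and $g$ the innermost. Let $I$ be the range from the first symbol of $o$ to the first symbol of $g$, inclusive. Let $I'$ be the range from the second symbol of $g$ to the second symbol of $o$, inclusive. We claim:
\begin{quote}
$(*)$ If $u\in C$ is outside the bundle and has a symbol in $I\cup I'$, then both its symbols are in $I$ or both are in $I'$. In particular, $u$ is short.
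\end{quote}
Such a node $u$ is a descendant of $o$ but not of $g$. If it were an ancestor of $g$, it would have one symbol in $I$ and one in $I'$, and would be in the bundle. So it lies wholly to the left or wholly to the right of $g$, which proves $(*)$.

The ranges $I$ and $I'$ begin and end with symbols of the bundle's own nodes. By $(*)$, the ranges of different bundles are therefore disjoint. Each bundle gives a piece with support $I,I'$, containing the nodes of $C$ whose symbols are there.

Removing these ranges from the blocks leaves fewer than $5B$ maximal \emph{leftover} ranges, each inside one block. Suppose $u\in C$ has a symbol in a leftover range. Then $u$ is short, and by $(*)$ its other symbol is in no range of a bundle. No such range lies between its symbols either, since a short node has no long descendant. So both symbols of $u$ are in the same leftover range. Each leftover range thus gives a piece, and (i) and (ii) follow.

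For (iii), a leftover range avoids all other supports, so it is either disjoint from another piece's hull or inside its hole. The hulls of two bundles are the ranges of their outermost nodes, so they are disjoint or nested. If nested, both end symbols of the inner hull avoid the outer support, and hence lie in the outer hole.

Radix sorting the long nodes by their two block numbers gives the running time.
\end{proof}

Property (iii) has a consequence that we use repeatedly:
\begin{enumerate}
\item[(iv)] If a node of a piece $C'$ is an ancestor of a node of another piece $C''$ of the split, then $C''$ lies in the hole of $C'$. In particular, $C''$ has the shorter hull.
\end{enumerate}
Indeed, the two hulls meet, and if $C'$ were in the hole of $C''$, no node of $C'$ could span a symbol in the support of $C''$.

\begin{definition}[Cells and terminals]
Let $C$ be a piece of $F$ and $D$ a piece of $G$. A \emph{cell} of $(C,D)$ is a closed rectangle of points $[x,y]\times[x',y']$, where $[x,y]$ is a range of $C$ and $[x',y']$ is a range of $D$. A \emph{terminal} is a point on the boundary of a cell. The set of terminals is $\partial(C,D)$.
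\end{definition}

A diagonal step reads one symbol of each forest. It is contained in a cell of $(C,D)$ exactly when these symbols are in the supports of $C$ and $D$. In particular, both steps of every pair in $C\times D$ are contained in cells.

\subsection{Main algorithm}\label{sec:main}

\subsubsection{Overview}

The first subroutine multiplies tables. A \emph{frame of order $s$} is a union of $O(1)$ horizontal or vertical segments, each with $O(s)$ points. For example, $\partial(C,D)$ is such a frame if both pieces have size at most $s$.

\begin{theorem}\label{thm:mul}
Let $P,R,Q$ be frames of order $s$, and let $A$ and $B$ be sound tables on $P\times R$ and $R\times Q$. In $O(s^\beta)$ time we can compute a sound table $A\circledast B$ on $P\times Q$ with $A\circledast B\ge A\star B$.
\end{theorem}

Longer $\circledast$-products are evaluated from left to right. For a sound table $T$ and a frame $P$, define the \emph{extension}
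\[
\Ext_P(T)=\max(Z,\;Z\circledast T\circledast Z),
\]
a sound table on $P\times P$. Its entry at $(p,q)$ is at least $0$ if $p\le q$. It is also at least $T(p',q')$ whenever $p\le p'$ and $q'\le q$.

To describe the second subroutine, fix a mapping $M$ and a trace $\Pi$ of it. These appear only in the analysis. For $S\subseteq M$, let $w_S(p,q)$ be the total weight of the pairs of $S$ that lie in $[p,q]$. Write $M_{C,D}=M\cap(C\times D)$.

\begin{definition}
A table $T$ on $P\times P$ \emph{captures} $S\subseteq M$ if $T(p,q)\ge w_S(p,q)$ for all $p\le q$ in $P\cap\Pi$. The set $S$ is \emph{below} $(C,D)$ if
\begin{enumerate}
\item[(B1)] no step of a pair of $S$ is contained in a cell of $(C,D)$, and
\item[(B2)] no pair of $S$ encloses a pair of $M_{C,D}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:absorb}
There is a procedure $\Absorb(C,D,T)$ that takes pieces $C,D$ of size at most $s$ and a sound table $T$ on $\partial(C,D)\times\partial(C,D)$. It returns a sound table on the same points in $O(s^\beta)$ time. For every choice of $M$ and $\Pi$, if $T$ captures a set $S$ that is below $(C,D)$, then the output captures $S\cup M_{C,D}$.
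\end{theorem}

\subsubsection{Implementation}

Let $k\ge\max(1,n-m)$ be a threshold, and put $\lambda=\min(k,m)$. For each cut $x$ of $F$, define a window of cuts of $G$ and a column of points:
\[
W_x=\begin{cases}[x-2k,\,x+2k]\cap[0,2m]&\text{if }k<m,\\ [0,2m]&\text{if }k\ge m,\end{cases}
\qquad \Col(x)=\{x\}\times W_x .
\]
A \emph{table for the range} $[x,y]$ of $F$ is a table on $\Col(x)\times\Col(y)$.

Regard $F$ as one piece with support $[0,2n]$, and split it by Lemma~\ref{lem:split} with parameter $\lambda$. Every symbol in the support of a resulting piece now belongs to a node of that piece. By (iii), the range $[0,2n]$ and every nonempty hole are tiled by the maximal hulls inside them, and no node has symbols in two different tiles. Algorithm~\ref{alg:main} computes a table $T_C$ for the hull of each piece $C$.

\begin{algorithm}[H]
\caption{Computation of the similarity with threshold $k$}\label{alg:main}
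\begin{algorithmic}[1]
\For{each piece $C$ of $F$, by increasing hull length}
  \State $J\gets$ the union of the windows $W_x$ over all cuts $x$ of the ranges of $C$, ends included
  \State $D\gets$ the piece with support $J$ containing all nodes of $G$ with both symbols in $J$
  \If{the hole of $C$ is empty}
    \State $T\gets Z$ on $\partial(C,D)\times\partial(C,D)$
  \Else
    \State $H\gets$ the $\circledast$-product of the tables of the hulls tiling the hole
    \State $T\gets\Ext_{\partial(C,D)}(H)$
  \EndIf
  \State $T_C\gets\Absorb(C,D,T)$, restricted to $\Col(x)\times\Col(y)$, where $[x,y]$ is the hull of $C$
\EndFor
\State $H\gets$ the $\circledast$-product of the tables of the hulls tiling $[0,2n]$
\State \Return $H\bigl((0,0),(2n,2m)\bigr)$
\end{algorithmic}
\end{algorithm}

For each range of $C$, the windows form one range of $G$ of length $O(\lambda)$. It is nonempty because $k\ge n-m$. Hence $J$ consists of at most two ranges, and $D$ has size $O(\lambda)$. The columns at the ends of the hull lie on sides of cells, so the restriction defining $T_C$ makes sense.

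\begin{lemma}\label{lem:main}
Algorithm~\ref{alg:main} returns a value at most $n+m-\ed(F,G)$. Equality holds if $\ed(F,G)\le k$ or $k\ge m$.
\end{lemma}
\begin{proof}
All tables are sound, which gives the inequality. For equality, let $M$ be an optimal mapping with trace $\Pi$. Every $p\in\Pi$ is in $\Col(p_1)$: this follows from (T2) if $k<m$, and is trivial otherwise.

Let $M[x,y]$ be the set of pairs $(u,v)\in M$ such that both symbols of $u$ are in $[x,y]$. Call a table for $[x,y]$ \emph{good} if its entry at $(p,q)$ is at least the weight of $M[x,y]$ for all $p\in\Col(x)\cap\Pi$ and $q\in\Col(y)\cap\Pi$.

Consider consecutive tiles, or unions of tiles, $[x,y]$ and $[y,z]$. The set $M[x,z]$ is the disjoint union of $M[x,y]$ and $M[y,z]$, and $\Pi$ meets $\Col(y)$. So the product of good tables for the two ranges is good for $[x,z]$. It remains to show by induction that every $T_C$ is good.

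Let $S=M[x_1,x_2]$ if $C$ has a nonempty hole $[x_1,x_2]$, and let $S=\emptyset$ otherwise. The steps of $S$ read symbols in the hole, and no node in the hole is an ancestor of a node of $C$. So $S$ is below $(C,D)$.

We claim that $T$ captures $S$. This is clear for an empty hole. Otherwise $H$ is good by induction. Let $p\le q$ be terminals on $\Pi$. Neither $p_1$ nor $q_1$ is strictly between $x_1$ and $x_2$. If $p_1\ge x_2$ or $q_1\le x_1$, then $w_S(p,q)=0$. In the remaining case, let $p'$ be the last point of $\Pi$ in $\Col(x_1)$ and $q'$ the first in $\Col(x_2)$. Then $p\le p'$ and $q'\le q$, so $T(p,q)\ge H(p',q')\ge w_S(p,q)$.

By Theorem~\ref{thm:absorb}, the output of $\Absorb$ captures $S\cup M_{C,D}$. If $(u,v)\in M$ and $u\in C$, then both steps of this pair are on $\Pi$ and read symbols in the support of $C$. Both symbols of $v$ are therefore in $J$, so $v\in D$. It follows that $S\cup M_{C,D}=M[x,y]$ for the hull $[x,y]$ of $C$. By (T1), $T_C$ is good.
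\end{proof}

\subsubsection{Total running time}

The split takes $O(n)$ time, as does sorting the pieces and finding how their hulls nest. There are $O(n/\lambda)$ pieces. Each needs one extension and one call to $\Absorb$, and each table $T_C$ is used in one product. Every such operation costs $O(\lambda^\beta)$. So Algorithm~\ref{alg:main} takes $O(n\lambda^{\beta-1})$ time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the threshold $k=\max(1,n-m)$, which is at most $\ed(F,G)+1$. Run Algorithm~\ref{alg:main} and let $V$ be its result. If $k\ge m$ or $n+m-V\le k$, output $n+m-V$. Otherwise double $k$ and repeat.

If $n+m-V\le k$, then $\ed(F,G)\le k$ by Lemma~\ref{lem:main}. The same lemma then shows that the output is correct in both stopping cases. We stop at the latest when $k\ge\min(m,\ed(F,G))$, so every run has $\lambda\le2d$. The costs form a geometric series with sum $O(nd^{\beta-1})$.
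\end{proof}

\subsection{Absorbing a pair of pieces}\label{sec:absorb}

We now prove Theorem~\ref{thm:absorb}. Since $\beta>2$, we can fix an integer constant $b>4$ with
\begin{equation}\label{eq:b}
98\,(b+4)^2\,(4/b)^\beta\le\tfrac12 .
\end{equation}
The procedure is Algorithm~\ref{alg:absorb}. Each update evaluates its right-hand side on the old table, and tables are restricted to the index sets that an operation requires.

\begin{algorithm}[H]
\caption{$\Absorb(C,D,T)$}\label{alg:absorb}
\begin{algorithmic}[1]
\State $s\gets$ the larger of the sizes of $C$ and $D$
\If{$s\le b$}
  \State $P\gets$ all points in the cells of $(C,D)$;\quad $T\gets\Ext_P(T)$
  \For{each $a=(u,v)\in C\times D$, by increasing $\Right(u)-\Left(u)$}
    \State $h\gets\eta(a)+T(\Left(a)+\one,\Right(a)-\one)$
    \State $T(p,q)\gets\max\bigl(T(p,q),\;T(p,\Left(a))+h+T(\Right(a),q)\bigr)$ for all $p,q\in P$
  \EndFor
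\Else
  \State split $C$ and $D$ by Lemma~\ref{lem:split} with parameter $\lceil s/b\rceil$
  \State $P\gets\partial(C,D)\cup\bigcup_{C',D'}\partial(C',D')$, over the new pieces;\quad $T\gets\Ext_P(T)$
  \For{each new piece $C'$ of $C$, by increasing hull length}
    \For{each new piece $D'$ of $D$, by increasing hull length}\label{line:inner}
      \State $T'\gets\Absorb(C',D',T)$
      \State $T\gets\max(T,\;T\circledast T'\circledast T)$\label{line:update}
    \EndFor
  \EndFor
\EndIf
\State \Return $T$ restricted to $\partial(C,D)\times\partial(C,D)$
\end{algorithmic}
\end{algorithm}

Every table is sound, by Lemma~\ref{lem:phi}(a),(b) and Theorem~\ref{thm:mul}. After the extension, no entry of $T$ ever decreases.

\subsubsection{Extending and updating a table}

Correctness rests on two lemmas. Both use a simple observation: if a step of $\Pi$ has exactly one endpoint in a cell, that endpoint is on the boundary of the cell.

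\begin{lemma}\label{lem:extend}
Suppose that $S$ satisfies (B1) for $(C,D)$ and is captured by a sound table $T$ on the terminals. If every point of the frame $P$ is in a cell of $(C,D)$, then $\Ext_P(T)$ captures $S$.
\end{lemma}
\begin{proof}
Let $p\le q$ be in $P\cap\Pi$. If no pair of $S$ lies in $[p,q]$, there is nothing to prove. Otherwise, among these pairs, let $a$ open first and $a'$ close last.

Take a cell containing $p$. Let $p'$ be the last point of $\Pi$ in this cell with $p'\le\Left(a)$. The next point of $\Pi$ is outside the cell: by maximality if $p'\ne\Left(a)$, and by (B1) if $p'=\Left(a)$. So $p'$ is a terminal with $p\le p'\le\Left(a)$. Symmetrically, $\Pi$ has a terminal $q'$ with $\Right(a')\le q'\le q$. Hence
\[
\Ext_P(T)(p,q)\ge T(p',q')\ge w_S(p',q')=w_S(p,q).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:update}
Let $S$ be below $(C',D')$. Let $P\supseteq\partial(C',D')$ have no point in the interior of a cell of $(C',D')$. Suppose that $T$ captures $S$ on $P$, and that $T'$ captures $S\cup M_{C',D'}$ on $\partial(C',D')$. Then $\max(T,\,T\star T'\star T)$ captures $S\cup M_{C',D'}$ on $P$.
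\end{lemma}
\begin{proof}
Let $p\le q$ be in $P\cap\Pi$, and let $N$ be the set of pairs of $M_{C',D'}$ lying in $[p,q]$. If $N$ is empty, $T(p,q)$ is already large enough. Otherwise let $a\in N$ open first and $a'\in N$ close last.

The opening step of $a$ is contained in a cell $c$ of $(C',D')$. Let $p'$ be the first point of $\Pi$ in $c$ with $p'\ge p$, so that $p'\le\Left(a)$. If $p'\ne p$, then $\Pi$ enters $c$ at $p'$. If $p'=p$, then $p'$ is not interior to $c$ by assumption. In both cases $p'\in\partial(C',D')$.

We claim that no pair $e\in S$ opens before $p'$ and closes after $p'$. By monotonicity, $\Pi$ stays in $c$ from $p'$ to $\Left(a)+\one$. By (B1), this part of $\Pi$ contains no step of $e$. So $e$ would open before $a$ opens and close after $a$ opens. As both pairs are in the mapping $M$, the pair $e$ would enclose $a$, contradicting (B2).

Symmetrically, there is $q'\in\partial(C',D')\cap\Pi$ with $\Right(a')\le q'\le q$ such that no pair of $S$ opens before $q'$ and closes after it. Thus each pair of $S$ in $[p,q]$ lies in one of $[p,p']$, $[p',q']$ and $[q',q]$, and all of $N$ lies in $[p',q']$. Therefore
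\begin{align*}
w_{S\cup M_{C',D'}}(p,q)&=w_S(p,p')+w_{S\cup M_{C',D'}}(p',q')+w_S(q',q)\\
&\le T(p,p')+T'(p',q')+T(q',q).\qedhere
\end{align*}
\end{proof}

\subsubsection{Correctness and running time}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
We use induction on $s$. Suppose the input table captures a set $S$ below $(C,D)$. In both branches, the extended table captures $S$ by Lemma~\ref{lem:extend}.

\emph{Base case.} Consider the iteration for a pair $a\in M_{C,D}$. Assume that $T$ captures $S'$, the union of $S$ with the earlier pairs of $M_{C,D}$. No pair of $S'$ encloses $a$, by (B2) and the order of the loop. So each pair of $S'$ precedes $a$, follows $a$, or is enclosed by $a$. If $p,q\in\Pi$ and $a$ lies in $[p,q]$, this gives
\[
w_{S'\cup\{a\}}(p,q)=w_{S'}(p,\Left(a))+\eta(a)+w_{S'}(\Left(a)+\one,\Right(a)-\one)+w_{S'}(\Right(a),q).
\]
Hence $T$ captures $S'\cup\{a\}$ after the update. At the end it captures $S\cup M_{C,D}$.

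\emph{Recursive case.} Consider the iteration for $(C',D')$. Assume that $T$ captures $S'$, the union of $S$ with the sets $M_{C'',D''}$ of all earlier iterations. We check that $S'$ is below $(C',D')$.
\begin{itemize}
\item For pairs of $S$, both conditions are inherited from $(C,D)$.
\item For an earlier $(C'',D'')$, we have $C''\ne C'$ or $D''\ne D'$. The corresponding supports are disjoint, which gives (B1).
\item Suppose a pair of $M_{C'',D''}$ encloses a pair of $M_{C',D'}$. By (iv), $C'$ is not later than $C''$ and $D'$ is not later than $D''$. So $(C'',D'')$ is not an earlier iteration, which gives (B2).
\end{itemize}
By induction, $T'$ captures $S'\cup M_{C',D'}$. The cells of the pairs of new pieces subdivide the cells of $(C,D)$, so no point of $P$ is interior to any of them. By Lemma~\ref{lem:update}, $T$ captures $S'\cup M_{C',D'}$ after line~\ref{line:update}. The sets $M_{C',D'}$ partition $M_{C,D}$, so the output captures $S\cup M_{C,D}$.

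\emph{Running time.} The base case takes constant time. For $s>b$, each split gives at most $7(b+4)$ pieces, of size at most $2\lceil s/b\rceil\le4s/b<s$. As $b$ is a constant, $P$ is a frame of order $s$ and we perform $O(1)$ products. The time $\tau(s)$ thus satisfies
\[
\tau(s)\le49(b+4)^2\,\tau(4s/b)+O(s^\beta),
\]
and \eqref{eq:b} gives $\tau(s)=O(s^\beta)$.
\end{proof}

\subsection{Max-plus multiplication of sound tables}\label{sec:mul}

Our tables need not be monotone, and they contain both large and infinite entries. We show that they can be repaired without losing soundness.

\begin{proof}[Proof of Theorem~\ref{thm:mul}]
It suffices to handle one segment of $Q$, with points $q_0\le\dots\le q_h$ at unit distance and $h=O(s)$. For $z\in R$, let $\mu_z=\max_iB(z,q_i)$. Discard every $z$ with $\mu_z=-\infty$, and put
\[
B'(z,q_j)=\max\Bigl(\mu_z-2h,\;\max_{i\le j}B(z,q_i)\Bigr).
\]
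We output $(A\star B')(p,q_j)$ if $p\le q_j$, and $-\infty$ otherwise. This is at least $(A\star B)(p,q_j)$, because $B'\ge B$ and $A\star B$ is sound.

To check soundness, let $p\le q_j$. For each $i$ we have $A(p,z)+B(z,q_i)\le\Phi(p,q_i)$. If $i\le j$, this is at most $\Phi(p,q_j)$. For arbitrary $i$, Lemma~\ref{lem:phi}(c) bounds it by $\Phi(p,q_h)\le\Phi(p,q_j)+2h$. Both terms in the definition of $B'$ therefore give $A(p,z)+B'(z,q_j)\le\Phi(p,q_j)$.

It remains to compute $A\star B'$. Subtract $\mu_z-2h$ from row $z$ of $B'$ and add it to column $z$ of $A$. The rows of $B'$ are now non-decreasing with entries in $[0,2h]$. Let $\alpha_p$ be the maximum of row $p$ of $A$. If $\alpha_p=-\infty$, so is the whole output row. Otherwise raise all entries of the row that are below $\alpha_p-2h$ to that value. The product does not change, since a raised entry contributes at most $\alpha_p$ and the largest entry contributes at least $\alpha_p$. Subtract $\alpha_p-2h$ from the row, to be added back at the end.

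Both matrices now have entries in $[0,2h]$. Replace every entry $e$ by $2h+1-e$ and reverse the order of the columns of $B'$. This gives a min-plus product whose second matrix has non-decreasing rows with entries in $\{1,\dots,2h+1\}$. By repeating rows and columns we make both matrices $N\times N$, with $2h+1\le N=O(s)$. Theorem~\ref{thm:monotone} then applies.
\end{proof}

\subsection{Unrooted trees}\label{sec:unrooted}

An unrooted ordered tree has labels on its edges and a cyclic order of the edges at each vertex. An edit contracts, uncontracts or relabels an edge. Starting an Euler tour at some position turns the tree into a forest whose nodes are the edges. The distance is the minimum over the rootings of both trees, and the rooting of one tree may be fixed arbitrarily \cite{Klein98,DG18}.

Let $F$ and $G$ be arbitrary rootings of the two trees, and let $\sigma$ be the bi-order sequence of $G$. For $0\le t<2m$, let $G_t$ be the forest whose bi-order sequence is the range $[t,t+2m]$ of $\sigma\sigma$. We must compute $\min_t\ed(F,G_t)$.

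\paragraph{The doubled grid.} We now take the second coordinate of a point in $[0,4m]$. A node $v$ of $G$ occurs four times in $\sigma\sigma$, and each two consecutive occurrences form an \emph{arc} of $v$. A pair consists of a node of $F$ and an arc. Mappings and $\Phi$ are defined as before. The proofs of Lemma~\ref{lem:phi} and Theorem~\ref{thm:mul} are unchanged. The range $[t,t+2m]$ contains exactly one arc of each node, so
\[
\ed(F,G_t)=n+m-\Phi\bigl((0,t),(2n,t+2m)\bigr).
\]

Pieces of $G$ are still defined and split in $\sigma$. The cells of $(C,D)$ now use the ranges of $D$ and their translates by $2m$. The set $C\times D$ consists of all pairs of a node of $C$ and an arc of a node of $D$. For the analysis, fix $t$, a mapping $M$ between $F$ and $G_t$, and a trace $\Pi$ from $(0,t)$ to $(2n,t+2m)$. Lemmas~\ref{lem:extend} and~\ref{lem:update} hold with the same proofs.

\paragraph{Two passes.} Ancestry in $G_t$ depends on $t$, so no single order of the pieces is bottom-up for all rootings. We change line~\ref{line:inner} of Algorithm~\ref{alg:absorb} to go through the pieces $D'$ \emph{twice}: first by increasing and then by decreasing hull length.

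\begin{lemma}\label{lem:twopass}
With this change, Theorem~\ref{thm:absorb} holds on the doubled grid, for every $t$.
\end{lemma}
\begin{proof}
The number of recursive calls doubles, which \eqref{eq:b} allows. Soundness and the base case are unaffected.

Call a new piece $D'$ \emph{flipped} if the cut $t$ is strictly inside its hull. \emph{Select} the first visit of each unflipped piece and the second visit of each flipped piece. We claim that if $v'\in D'$ is an ancestor of $v''\in D''\ne D'$ in $G_t$, then the selected visit of $D''$ comes before that of $D'$. The assumption means that, in the cyclic order of $\sigma$, the two symbols of $v'$ separate $v''$ from the cut $t$. There are three cases.
\begin{itemize}
\item \emph{$D'$ is unflipped.} Then $t$ is not between the symbols of $v'$ in $\sigma$, so $v'$ is an ancestor of $v''$ in $G$. By (iv), $D''$ lies in the hole of $D'$. So $D''$ is unflipped and comes earlier in the first pass.
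\item \emph{$D'$ is flipped and $D''$ is not.} Then $D''$ is selected in the first pass and $D'$ in the second.
\item \emph{Both are flipped.} Their hulls meet, so by (iii) one lies in the hole of the other. If $D''$ were in the hole of $D'$, its hull would contain $t$ and $v''$ but no symbol of $v'$, and $v'$ would not separate them. So $D''$ has the longer hull and comes earlier in the second pass.
\end{itemize}
Now repeat the recursive case of the proof of Theorem~\ref{thm:absorb} for the selected iterations only. Let $S'$ collect $S$ and the pairs of the earlier selected iterations, and use the claim in place of (iv) for $G$. The other iterations keep $T$ sound and decrease no entry, so they preserve what $T$ captures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrooted}]
Fix a threshold $k\ge\max(1,n-m)$ and let $\lambda=\min(k,m)$. If $k\ge m$, run Algorithm~\ref{alg:main} once with $W_x=[0,4m]$. If $k<m$, run it for each multiple $t_0$ of $k$ in $[0,2m)$, with
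\[
W_x=[x+t_0-2k,\;x+t_0+3k]\cap[0,4m].
\]
Such a run is responsible for the rootings $t_0\le t<\min(t_0+k,2m)$. When $k\ge m$, the single run is responsible for all rootings.

Two details change. First, the support of $D$ is the image of $J$ in $\sigma$. It has at most four ranges and size $O(\lambda)$, and its two copies cover $J$. Second, from the final table we read the entries $H((0,t),(2n,t+2m))$ for the rootings of the run. Let $V$ be the largest entry read in any run.

By soundness, $n+m-V\ge\min_t\ed(F,G_t)$. Let $t$ be an optimal rooting, and suppose that $k\ge m$ or $\ed(F,G_t)\le k$. In the second case, the argument for (T2) shows that an optimal trace satisfies $|p_2-p_1-t|\le2k$ at every point. In either case the trace stays within the windows of the run responsible for $t$. The proof of Lemma~\ref{lem:main}, with Lemma~\ref{lem:twopass}, now shows that this run finds the exact value.

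There are $O(m/\lambda)$ runs of cost $O(n\lambda^{\beta-1})$ each, for a total of $O(nm\lambda^{\beta-2})$. We double $k$ as in the proof of Theorem~\ref{thm:main}. Since $\beta>2$, the costs again form a geometric series, with sum $O(nmd^{\beta-2})$.
\end{proof}

\section{Potential speed-ups and future work}\label{sec:future}

\subsection{Potential speed-ups}

The only property of $\beta$ that the reduction needs is $\beta>2$. An $O(N^\beta)$ algorithm for the product in Theorem~\ref{thm:monotone}, for any smaller constant $\beta>2$, would give times $O(nd^{\beta-1})$ and $O(nmd^{\beta-2})$ with no further change.

Apart from the formula relating similarity to distance, unit costs enter only through (T2) and the second inequality of Lemma~\ref{lem:phi}(c). The bound in (T2) holds for nonnegative costs as long as each insertion and deletion costs at least $1$. Lemma~\ref{lem:phi}(c) is unnecessary if $\circledast$ is the exact max-plus product. So for such weighted instances the same two bounds hold, with $\beta>2$ any exponent of general max-plus multiplication over the weights in question.

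\subsection{Future work}

The main problem that we leave open is to beat the exponent $(3+\omega)/2$ for rooted trees at distance $\Theta(n)$. Our recursion still performs a constant number of full-size monotone products in that case.

For small distances, we spend $k^\beta$ time on every piece, although an optimal mapping edits only $O(k)$ of them. Combining Theorem~\ref{thm:absorb} with the periodicity arguments of \cite{DGH23,KS25} might improve the $O(n+k^6\log k)$ bound, ideally to about $n+k^{(3+\omega)/2}$. Finally, Theorem~\ref{thm:unrooted} remains quadratic for constant $k$. It would be interesting to bring it down to the bound of Theorem~\ref{thm:main}.

\end{document}
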